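\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Column-based Reconstruction of Every Column of a Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that any rank $k$ approximation of a matrix can be replaced by a rank $k$ approximation in the span of $r$ of its columns, in such a way that the error of \emph{every} column grows by a factor of at most $(r+1)/(r+1-k)$. This factor is best possible for all $k$ and $r$. Thus $k-1+\lceil k/\eps\rceil$ columns give relative error $1+\eps$ for every monotone norm of the column errors. Such a bound was known, up to a constant, for the Frobenius norm; the best general bound was $O(k^2\eps^{-1}\log(k/\eps))$. We also select columns when no good approximation is given. For the sum of distances and other robust losses, a deterministic polynomial-time algorithm finds $O(k/\eps)$ columns whose span contains a $(1+\eps)$-optimal subspace. For the maximum distance the corresponding task is NP-hard, even if polynomially more columns are allowed.
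\end{abstract}

\section{Introduction}

A rank $k$ approximation of $A=[a_1,\dots,a_n]\in\R^{m\times n}$ is a product $WH$, with $W\in\R^{m\times k}$ and $H=[h_1,\dots,h_n]\in\R^{k\times n}$. It makes $n$ errors,
\[
\norm{a_1-Wh_1},\ \dots,\ \norm{a_n-Wh_n},
\]
one for each column. The approximation is \emph{column-based} if $W=CY$, where $C$ consists of a few columns of $A$. Boutsidis, Drineas, and Magdon-Ismail~\cite{BDM} showed that $(2k/\eps)(1+o(1))$ columns bring the sum of the squared errors within a factor $1+\eps$ of its minimum. The order $k/\eps$ is necessary~\cite{DV06}.

The sum of squares is only one way to judge an approximation. Robust statistics uses the sum of the errors, or discards the largest ones. Shape fitting and model reduction use the largest error. Clustering and dictionary learning put constraints on $H$. The SVD solves none of these problems, and the analysis of~\cite{BDM} does not cover them. The best bound that holds for all $\ell_p$ norms of the errors is due to Shyamalkumar and Varadarajan~\cite{SV07} and uses $O(k^2\eps^{-1}\log(k/\eps))$ columns. The gap between this line of work and the Frobenius bound is pointed out in~\cite{BDM}. We close it by answering two questions.

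\begin{itemize}
\item \textbf{How many columns are needed?} We show that $k-1+\lceil k/\eps\rceil$ columns preserve each of the $n$ errors separately within a factor $1+\eps$, with $H$ left unchanged. One column fewer does not always suffice.
\item \textbf{Can they be found without first solving the approximation problem?} For robust losses, $O(k/\eps)$ columns can be found in polynomial time, although the approximation problem can be NP-hard. For every finite $p$, a number linear in $k$ can be found. For $p=\infty$, no number polynomial in $k/\eps$ can be found unless $\mathrm P=\mathrm{NP}$.
\end{itemize}

\subsection{Notation}

Vectors carry the Euclidean norm. The singular values of $A$ are $\sigma_1\ge\sigma_2\ge\cdots$, its best rank $k$ approximation is $A_k$, its column space is $\col(A)$, and its pseudo-inverse is $A^+$. We write $P_F$ for the orthogonal projector onto a subspace $F$, $\preceq$ for the positive semidefinite order, and $x_+=\max\{x,0\}$. The symbol $\tilde O$ hides logarithmic factors. For integers $r\ge k$, let
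\[
\rho(k,r)=\frac{r+1}{r+1-k}.
\]

For $0<p\le\infty$, let $\cost_p(F)$ be the $\ell_p$ norm of the vector $(\dist(a_i,F))_{i=1}^n$. A \emph{robust loss} is a continuous concave function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ that is not identically zero. It is applied to squared distances:
\[
\cost_\phi(F)=\sum_{i=1}^n\phi\bigl(\dist(a_i,F)^2\bigr).
\]
This covers the $p$-th power of the distance for $0<p\le2$, the Huber, Cauchy, and Tukey losses, and the truncated square. A robust loss is nondecreasing, subadditive, and positive on $(0,\infty)$, and $\phi(t)/t$ is nonincreasing. We write $\opt_p$ and $\opt_\phi$ for the minimum cost of a subspace of dimension at most $k$.

\subsection{Main results}

\begin{theorem}[Reconstruction of every column]\label{thm:main}
Let $A\in\R^{m\times n}$, $W\in\R^{m\times k}$, $H\in\R^{k\times n}$, and $r\ge k$. There are a matrix $C$ consisting of at most $r$ columns of $A$ and a matrix $Y$ such that
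\[
\norm{a_i-CYh_i}\le\frac{r+1}{r+1-k}\,\norm{a_i-Wh_i}\qquad\text{for all } i=1,\dots,n.
\]
Moreover, $\col(A-CYH)\subseteq\col(A-WH)$.
\end{theorem}

The factor cannot be lowered for any $k$ and $r$ (Theorem~\ref{thm:sharp}). Nothing is assumed about the $n$ errors, which may differ by many orders of magnitude. Taking $WH=A_k$, we see that the $(2k/\eps)(1+o(1))$ columns used in~\cite{BDM} to preserve the sum of the squared errors are enough, if suitably chosen, to preserve every term of the sum. The proof is constructive.

\begin{theorem}[Deterministic selection from a given approximation]\label{thm:alg}
Given $A$, $W$, $H$, an integer $k\le r\le n$, and $0<\eta\le1$, a deterministic algorithm finds $C$ and $Y$ as in Theorem~\ref{thm:main}, with the factor $(1+\eta)\rho(k,r)$. It runs in $O\bigl((m+k)nk\cdot r\eta^{-1}\log(2r/\eta)\bigr)$ time.
\end{theorem}

Since $H$ does not change, both theorems respect any constraint on it, such as sparsity or nonnegativity. Since they bound each error, they apply to any monotone objective. We record three consequences.

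\begin{corollary}\label{cor}
Let $\eps>0$ and $r=k-1+\lceil k/\eps\rceil$.
\begin{enumerate}
\item[(a)] Let $\Lambda:[0,\infty)^n\to[0,\infty)$ be nondecreasing in each argument and homogeneous of degree one. For every $k$-dimensional subspace $F$, the span of at most $r$ columns of $A$ contains a subspace $F'$ of dimension at most $k$ with
\[
\Lambda\bigl((\dist(a_i,F'))_i\bigr)\le(1+\eps)\,\Lambda\bigl((\dist(a_i,F))_i\bigr).
\]
The same $F'$ serves for all $\Lambda$, including all $\ell_p$ norms, trimmed sums, and quantiles.
\item[(b)] For every affine $k$-flat $F$, the affine hull of at most $k+\lceil(k+1)/\eps\rceil$ columns contains a flat $F'$ of dimension at most $k$ with $\dist(a_i,F')\le(1+\eps)\dist(a_i,F)$ for all $i$.
\item[(c)] Let $0\preceq B\preceq K$ with $\rank(B)\le k$. There is a Nystr\"om approximation $\hat K=K_SUK_S\T$ of rank at most $k$, where $K_S$ consists of at most $r$ columns of $K$, such that $0\preceq\hat K\preceq K$ and $(K-\hat K)_{ii}\le(1+\eps)^2(K-B)_{ii}$ for all $i$.
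\end{enumerate}
\end{corollary}

Theorem~\ref{thm:alg} needs an approximation to start from. Outside the Frobenius norm a nearly optimal one may be out of reach; for example, minimizing $\cost_1$ is NP-hard~\cite{CW15}. The next two algorithms see only $A$ and the loss.

\begin{theorem}[Selection for robust losses]\label{thm:robust}
Given $A$, $k$, a robust loss $\phi$, and $0<\eps<1$, a deterministic polynomial-time algorithm selects at most $2k+12k/\eps$ columns of $A$ whose span contains a subspace $F'$ of dimension at most $k$ with
\[
\cost_\phi(F')\le(1+\eps)\opt_\phi.
\]
In particular, the same holds for $\cost_p$ with $1\le p\le2$.
\end{theorem}

\begin{theorem}[Selection for $2<p<\infty$]\label{thm:largep}
Given $A$, $k$, $2<p<\infty$, and $0<\eps<1$, a deterministic polynomial-time algorithm selects at most $4k+k(32/\eps)^{p/2}$ columns of $A$ whose span contains a subspace $F'$ of dimension at most $k$ with $\cost_p(F')\le(1+\eps)\opt_p$.
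\end{theorem}

Table~\ref{tab} compares these results with the earlier bounds known to us.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l}
&\multicolumn{2}{c|}{Existence}&\multicolumn{2}{c}{Polynomial time, given only $A$}\\
&Earlier \cite{SV07,WY24}&Here&Earlier \cite{WY25}&Here\\\hline
$p=1$&$\tilde O(\min\{k/\eps^2,\,k^2/\eps\})$&$k-1+\lceil k/\eps\rceil$&$\tilde O(k/\eps^4)$&$O(k/\eps)$\\
$1<p<2$&$\tilde O(k/\eps)$&$k-1+\lceil k/\eps\rceil$&$\tilde O(k/\eps^{4/p})$&$O(k/\eps)$\\
$2<p<\infty$&$\tilde O(\min\{k^{p/2}/\eps^{p-1},\,k^2/\eps\})$&$k-1+\lceil k/\eps\rceil$&$\tilde O(k^{p/2}/\eps^p)$&$O(k/\eps^{p/2})$\\
$p=\infty$&$\tilde O(k^2/\eps)$&$k-1+\lceil k/\eps\rceil$&--&NP-hard\\\hline
\end{tabular}
\caption{Number of columns whose span contains a $(1+\eps)$-optimal $k$-dimensional subspace for $\cost_p$, with $p$ fixed. The lower bound is $\Omega(k/\eps)$ in every row, and $k-1+\lceil k/\eps\rceil$ in the last.}\label{tab}
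\end{table}

\subsection{Running times}\label{sec:time}

We count arithmetic operations. Powers and evaluations of $\phi$ have unit cost, and the SVD is available at its usual cost. Theorem~\ref{thm:alg} returns both $C$ and $Y$. Theorems~\ref{thm:robust} and~\ref{thm:largep} return the columns but not $F'$, which may be NP-hard to find.

In these two theorems we may assume $\sigma_{k+1}>0$, since otherwise $k$ columns span $\col(A)$. Polynomial time in Theorem~\ref{thm:largep} means polynomial in $m$, $n$, and $\log(2\sigma_1/\sigma_{k+1})$. In Theorem~\ref{thm:robust} it means polynomial in $m$, $n$, $\log(1/\eps)$, and $\log(1+\sigma_1^2/t_0)$, where $t_0>0$ is any number with
\begin{equation}\label{eq:t0}
\phi(t_0)\le\frac{\eps\,\phi(\sigma_{k+1}^2)}{12kn}.
\end{equation}
For $\phi(t)=t^{p/2}$ one can take $t_0=\sigma_{k+1}^2(\eps/(12kn))^{2/p}$. If $\phi(t)\le ct$, as for the other losses listed above, one can take the right side of~\eqref{eq:t0} divided by $c$. The number of columns does not depend on $t_0$.

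\subsection{Lower bounds}

Section~\ref{sec:lower} contains three lower bounds. Theorem~\ref{thm:sharp} shows that $\rho(k,r)$ is the exact worst-case ratio for $\cost_\infty$, and hence in Theorem~\ref{thm:main}. Theorem~\ref{thm:lowerp} checks that the Frobenius example of~\cite{DV06,BDM} forces $r\ge k/(2\eps+\eps^2)$ for every finite $p$. So for finite $p$ the count in Corollary~\ref{cor}(a) is optimal within a factor $2+o(1)$ as $\eps\to0$, and the count in Theorem~\ref{thm:robust} is optimal within a constant. Theorem~\ref{thm:hard} is the hardness result for $p=\infty$.

\subsection{Prior results on column-based reconstruction}

\subsubsection{The Frobenius norm case}
With $r=k$, volume sampling gives the optimal ratio $k+1$ for the squared error~\cite{DRVW06}. Relative error with $O(k/\eps)$ columns is due to~\cite{BDM}, and a deterministic construction is in~\cite{BW14}. Guruswami and Sinop~\cite{GS12} obtained the ratio $\rho(k,r)$ for $\norm{A-CC^+A}_{\mathrm F}^2$. The same expression appears in Theorem~\ref{thm:main} with a different meaning. Their bound is for a sum of squared errors and lets the rank rise to $r$. Ours is for each unsquared error and keeps the rank at $k$.

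\subsubsection{Other losses}
The $O(k^2\eps^{-1}\log(k/\eps))$ bound of~\cite{SV07} is proved by rotating a subspace toward the data one direction at a time. The idea of comparing the two subspaces point by point is already present there. Woodruff and Yasuda~\cite{WY24} obtained the other existence bounds in Table~\ref{tab} by Lewis weight sampling.

Two extreme cases of Theorem~\ref{thm:main} are classical. For $r=k$, a submatrix of maximal volume gives the factor $k+1$; see~\cite{GT01,BCD11}. For $k=1$ and $h_1=\dots=h_n$, the count $\lceil1/\eps\rceil$ is that of the optimal coresets for enclosing balls of B\u{a}doiu and Clarkson~\cite{BC08}. A maximal volume argument also bounds the distances to the whole span of $r>k$ columns. What is new in Theorem~\ref{thm:main} is that the rank, and even $H$, can be kept.

In polynomial time, Deshpande and Varadarajan~\cite{DV07} select $\tilde O(k^2(k/\eps)^{p+1})$ columns. Clarkson and Woodruff~\cite{CW15} reduce the dimension for a class of robust losses, with polynomial dependence on $k/\eps$. The bounds of~\cite{WY25} in Table~\ref{tab} come from strong coresets, which preserve the cost of every subspace. That route cannot reach our bounds. In $\R^{k+1}$ a strong coreset is an $\ell_p$ subspace embedding, and up to logarithms it needs $\eps^{-2}$ points for $p<2$ and $k^{p/2}$ points for $p>2$~\cite{LWW20}.

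\section{Least-squares fits and projected subspaces}\label{sec:prelim}

\subsection{Deleting one column from a fit}

A \emph{sample} $S$ is a finite list of indices from $\{1,\dots,n\}$, with repetitions allowed. Sums over $S$ count repetitions. Let $M_S=\sum_{j\in S}h_jh_j\T$. If $M_S$ is invertible we call $S$ \emph{regular} and define
\[
W_S=\Bigl(\sum_{j\in S}a_jh_j\T\Bigr)M_S^{-1},\qquad
R_S=\sum_{j\in S}\norm{a_j-W_Sh_j}^2=\min_{X}\sum_{j\in S}\norm{a_j-Xh_j}^2 .
\]
The columns of $W_S$ lie in the span of the sampled columns of $A$. For any $W$,
\begin{equation}\label{eq:colspace}
W_S-W=\Bigl(\sum_{j\in S}(a_j-Wh_j)h_j\T\Bigr)M_S^{-1}.
\end{equation}
We write $T-j$ for the sample $T$ with the single entry $j$ deleted. The following leave-one-out identities are standard.

\begin{lemma}\label{lem:loo}
Let $T$ be a regular sample. For $j\in T$ let $z_j=a_j-W_Th_j$ and $q_j=1-h_j\T M_T^{-1}h_j$. Then $q_j\ge0$, $\sum_{j\in T}q_j=|T|-k$, and $\det M_{T-j}=q_j\det M_T$. If $q_j=0$, then $z_j=0$. If $q_j>0$, then
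\[
a_j-W_{T-j}h_j=\frac{z_j}{q_j}\qquad\text{and}\qquad R_{T-j}=R_T-\frac{\norm{z_j}^2}{q_j}.
\]
\end{lemma}

\begin{proof}
Let $A_T$ and $H_T$ contain the sampled columns. The $q_j$ are the diagonal entries of the orthogonal projector $Q=I-H_T\T M_T^{-1}H_T$, which has rank $|T|-k$. The $z_j$ are the columns of $A_TQ$. A zero diagonal entry of $Q$ forces a zero column, so $q_j=0$ implies $z_j=0$. The formula for $\det M_{T-j}$ is the matrix determinant lemma.

Let $q_j>0$. The Sherman--Morrison formula gives $h_j\T M_{T-j}^{-1}h_j=1/q_j-1$. The normal equations give $\sum_{l\in T-j}z_lh_l\T=-z_jh_j\T$. By~\eqref{eq:colspace}, $W_{T-j}-W_T=-z_jh_j\T M_{T-j}^{-1}$. Therefore $a_j-W_{T-j}h_j=z_j+(1/q_j-1)z_j$, and by Pythagoras
\[
R_{T-j}=\sum_{l\in T-j}\norm{z_l}^2-\sum_{l\in T-j}\norm{(W_{T-j}-W_T)h_l}^2
=R_T-\norm{z_j}^2-(1/q_j-1)\norm{z_j}^2.\qedhere
\]
\end{proof}

\subsection{Moving a subspace into a column space}

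\begin{lemma}\label{lem:project}
Let $C$ be a matrix with $m$ rows and $F\subseteq\R^m$ a subspace of dimension at most $k$. There are subspaces $F'\subseteq\col(C)$ and $G\perp\col(C)$, both of dimension at most $k$, such that
\[
\dist(a,F')^2\le\dist(a,F)^2+\norm{P_Ga}^2\qquad\text{for all }a\in\R^m.
\]
\end{lemma}

\begin{proof}
Let $P=CC^+$, $F'=PF$, $G=(I-P)F$, and $f=P_Fa$. Since $(I-P)f\in G$ and $P_G(I-P)a=P_Ga$, we have $\norm{(I-P)a}^2\le\norm{P_Ga}^2+\norm{(I-P)(a-f)}^2$. Hence
\[
\norm{a-Pf}^2=\norm{P(a-f)}^2+\norm{(I-P)a}^2\le\norm{a-f}^2+\norm{P_Ga}^2.\qedhere
\]
\end{proof}

When $F$ is unknown, it is therefore enough to choose $C$ so that the data have a small projection on every $k$-dimensional subspace orthogonal to $\col(C)$. A principle of this kind underlies the dimension reduction of Sohler and Woodruff~\cite{SW18}.

\section{Main tools}\label{sec:tools}

We use three tools. An exchange lemma gives Theorems~\ref{thm:main} and~\ref{thm:alg}. A reweighting of the columns turns a robust loss into a quadratic one. A spectral selection lemma then chooses among the reweighted columns. The proofs are in Sections~\ref{sec:exchange}--\ref{sec:spectral}.

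\subsection{An exchange lemma}

Fix $r\ge k\ge1$ and $\eta>0$. For a sample $S$ of length $r$ define
\begin{equation}\label{eq:potential}
\Phi(S)=\det(M_S)\cdot\bigl(R_S+\eta(r+1)\bigr)^{r-k},
\end{equation}
with $\Phi(S)=0$ if $S$ is not regular. We will make $\Phi$ large. The first factor favors samples from which the fit does not have to extrapolate. The second favors samples that are \emph{hard} to fit. The term $\eta(r+1)$ only keeps the second factor away from zero.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that some $W$ satisfies $\norm{a_j-Wh_j}\le1$ for all $j$. Let $S$ be a regular sample of length $r$, and let $i$ be an index with
\[
\norm{a_i-W_Sh_i}>(1+\eta)\,\rho(k,r).
\]
Let $T$ be $S$ with $i$ appended. Then $\Phi(T-j)>(1+\eta)\Phi(S)$ for some $j\in T$.
\end{lemma}

Exchange on the first factor alone is Fedorov's method for $D$-optimal design~\cite{Fed72}, which is analyzed by averaging over swaps in~\cite{MSTX19}. Adding the worst point and dropping the least useful one is also the scheme of~\cite{BC08}. The leave-one-out identities are used to analyze volume sampling in~\cite{DW18}. Our contribution is the product~\eqref{eq:potential}, whose exponent $r-k$ makes the analysis exact.

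\subsection{Weights adapted to a loss}

Assume that $A$ has no zero column. For weights $w_1,\dots,w_n\ge0$ and $\lambda>0$, define
\begin{equation}\label{eq:weights}
N=\sum_{i=1}^nw_ia_ia_i\T,\qquad t_i=\lambda\,a_i\T(N+\lambda I)^{-1}a_i,\qquad D=\frac1\lambda\sum_{i=1}^nw_it_i .
\end{equation}
The number $t_i>0$ stands in for the unknown squared distance from $a_i$ to an optimal subspace, and $D$ will determine the number of columns. Let $\delta_i=\phi(t_i)-w_it_i$. We call $(w,\lambda)$ \emph{feasible} if $\delta_i\ge0$ for all $i$.

\begin{lemma}\label{lem:weights}
For all $w$ and $\lambda$, and every subspace $F$ of dimension at most $k$,
\begin{equation}\label{eq:undershoot}
\sum_{i=1}^nw_i\bigl(t_i-\dist(a_i,F)^2\bigr)_+\le k\lambda .
\end{equation}
If $(w,\lambda)$ is feasible, then $\lambda(D-k)\le\opt_\phi$.
\end{lemma}

\begin{lemma}\label{lem:compute}
Let $\sigma_{k+1}>0$ and $0<\eps<1$. A deterministic algorithm, polynomial in the sense of Section~\ref{sec:time}, finds a feasible pair $(w,\lambda)$ with
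\[
\max_i\delta_i\le\frac{\lambda}{2n},\qquad D\le k+\frac{6k}{\eps},\qquad 3k\lambda\le\eps\opt_\phi .
\]
\end{lemma}

The numbers $w_it_i/\lambda$ are ridge leverage scores~\cite{CMM17} of the reweighted columns. For $\phi(t)=t^{p/2}$, the equations $\delta_i=0$ define a ridge version of Lewis weights~\cite{CP15}. Related weights for general losses appear in~\cite{JLLS24}.

\subsection{Spectral selection}

\begin{lemma}\label{lem:spectral}
Given $x_1,\dots,x_n\in\R^m$ and $\mu>0$, one can select deterministically, in $O(mn^2)$ time, at most $\mu^{-1}\sum_i\norm{x_i}^2$ of the vectors so that
\[
\sum_{i=1}^n\ip{x_i}{y}^2\le\mu\norm y^2\qquad\text{for every $y$ orthogonal to the selected vectors.}
\]
\end{lemma}

Up to a constant this follows from the barrier method~\cite{BSS12,CNW16}. We give a short proof that treats the vectors in a fixed order, as in~\cite{CMP16}.

\section{Proofs of the main results}

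\subsection{Proof of Theorem~\ref{thm:alg}}

Let $e_i=a_i-Wh_i$. We may assume that $H$ has rank $k$. Otherwise write $H=JH'$, where $H'$ has full row rank and $J$ has full column rank. Solve the problem for $WJ$ and $H'$, and multiply the resulting $Y$ on the right by $J^+$. This only decreases $\rho$. The case $H=0$ is trivial.

\paragraph{Unit errors.}
Suppose first that $\norm{e_i}=1$ for all $i$. The algorithm is as follows.
\begin{enumerate}
\item Run Gram--Schmidt with column pivoting on $H$. Let $S$ consist of the $k$ pivots, padded to length $r$ by repeating one of them.
\item While some $i$ has $\norm{a_i-W_Sh_i}>(1+\eta)\rho(k,r)$, append $i$ to $S$ and delete the entry whose removal gives the largest $\Phi$.
\item Return the distinct columns of the sample as $C$, and $Y$ with $CY=W_S$.
\end{enumerate}
On termination the error bound holds, and~\eqref{eq:colspace} shows that $\col(W_S-W)\subseteq\col(A-WH)$. By Lemma~\ref{lem:exchange}, every iteration multiplies $\Phi$ by more than $1+\eta$. In particular $S$ stays regular.

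To count the iterations, let $u_1,\dots,u_k$ be the orthonormal vectors produced in Step~1, and let $\pi_1,\dots,\pi_k$ be the lengths of the pivots after orthogonalization. The initial sample has $\det M_S\ge\prod_l\pi_l^2$. The pivoting rule gives $|\ip{u_l}{h_i}|\le\pi_l$ for all $l$ and $i$. So by Hadamard's inequality every sample of length $r$ has
\[
\det M_S\le\prod_{l=1}^ku_l\T M_Su_l\le r^k\prod_{l=1}^k\pi_l^2 .
\]
Also $0\le R_S\le r$. Hence $\Phi$ can grow by a factor of at most $r^k(1+1/\eta)^{r-k}$, and there are $O(r\eta^{-1}\log(2r/\eta))$ iterations. Each computes two fits, $n$ residuals, and the quantities of Lemma~\ref{lem:loo}. This takes $O((m+k)nk)$ time.

\paragraph{General errors.}
Let $Z=\{i:e_i=0\}$, let $L$ be the span of $\{h_i:i\in Z\}$, and let $\ell=\dim L$. Select $\ell$ indices of $Z$ whose vectors $h_i$ form a basis of $L$. The corresponding columns of $A$ span $\col(WP_L)$. If $\ell=k$, we can take $CY=W$. Otherwise let the columns of $V\in\R^{k\times(k-\ell)}$ be an orthonormal basis of $L^\perp$. For $i\notin Z$ put
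\[
a_i'=\frac{a_i-WP_Lh_i}{\norm{e_i}},\qquad h_i'=\frac{V\T h_i}{\norm{e_i}} .
\]
The $h_i'$ span $\R^{k-\ell}$, and $a_i'-WVh_i'=e_i/\norm{e_i}$. Run the algorithm above on this instance with $r-\ell$ in place of $r$, and let $W'$ be the resulting fit. Define $\hat W=WP_L+W'V\T$.

The columns of $\hat W$ lie in the span of the at most $r$ columns of $A$ selected in the two stages, so $\hat W=CY$ for some $Y$. For $i\in Z$ we have $\hat Wh_i=a_i$. For $i\notin Z$ we have $a_i-\hat Wh_i=\norm{e_i}(a_i'-W'h_i')$. The error bound follows because $\rho(k-\ell,r-\ell)\le\rho(k,r)$. Finally, the columns of $\hat W-W=(W'-WV)V\T$ lie in $\col(A-WH)$, and hence so do those of $A-\hat WH$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The preceding proof used $r\le n$ only for the running time. Apply it with $\eta=1,\frac12,\frac13,\dots$. There are finitely many sets of columns, so the same $C$ occurs along a subsequence. The corresponding matrices $CYH$ are bounded, and they lie in the closed linear space $\{CXH:X\text{ arbitrary}\}$. Any limit point has both required properties. \qed

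\subsection{Proof of Corollary~\ref{cor}}

The choice of $r$ gives $\rho(k,r)\le1+\eps$. For (a), take $WH=P_FA$ and $F'=\col(CY)$. Then $\dist(a_i,F')\le(1+\eps)\dist(a_i,F)$ for all $i$.

For (b), append a coordinate equal to $1$ to each $a_i$ and to its nearest point in $F$. The extended nearest points form a matrix $WH$ with inner dimension $k+1$, and the last row of the residual is zero. Apply Theorem~\ref{thm:main} with $k+1$ in place of $k$. The last row of the new residual is also zero, so each $CYh_i$ has last coordinate $1$. These points are therefore affine combinations of the selected columns. They span a linear space of dimension at most $k+1$, so their affine hull has dimension at most $k$.

For (c), write $K=A\T A$. Then $B=A\T QA$ for $Q=(A^+)\T BA^+$, which has rank at most $k$ and satisfies $0\preceq Q\preceq I$. With $F=\col(Q)$ we have $Q\preceq P_F$, so $(K-B)_{ii}\ge\dist(a_i,F)^2$. Take $F'=\col(CY)$ as in (a), and let $\hat K=A\T P_{F'}A$. Then $(K-\hat K)_{ii}=\dist(a_i,F')^2$. This matrix has the stated form, with $K_S=A\T C$ and $U=Y(Y\T C\T CY)^+Y\T$. \qed

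\subsection{Proof of Theorem~\ref{thm:robust}}

Discard the zero columns and compute $(w,\lambda)$ by Lemma~\ref{lem:compute}. Apply Lemma~\ref{lem:spectral} with $\mu=1/2$ to the vectors
\[
x_i=\sqrt{w_i}\,(N+\lambda I)^{-1/2}a_i .
\]
Since $\sum_i\norm{x_i}^2=D$, at most $2D\le2k+12k/\eps$ indices are selected. Let $C$ contain the corresponding columns of $A$.

If $u\perp\col(C)$, then $y=(N+\lambda I)^{1/2}u$ is orthogonal to the selected $x_i$. Lemma~\ref{lem:spectral} gives $u\T Nu\le\frac12u\T(N+\lambda I)u$, that is,
\begin{equation}\label{eq:small}
u\T Nu\le\lambda\norm u^2 .
\end{equation}
Let $F$ be an optimal subspace, and take $F'$ and $G$ from Lemma~\ref{lem:project}. Put $d_i=\dist(a_i,F)^2$ and $g_i=\norm{P_Ga_i}^2$. We claim that
\begin{equation}\label{eq:g}
\sum_{i=1}^nw_ig_i\le k\lambda\qquad\text{and}\qquad g_i\le2t_i .
\end{equation}
The first bound is~\eqref{eq:small} summed over an orthonormal basis of $G$. For the second, every unit vector $u\in G$ satisfies $\ip u{a_i}^2\le u\T(N+\lambda I)u\cdot a_i\T(N+\lambda I)^{-1}a_i\le2t_i$.

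Next, for all $d,g\ge0$ and $t>0$,
\begin{equation}\label{eq:concave}
\phi(d+g)-\phi(d)\le\frac{\phi(t)}t\max\{g,\,(t-d)_+\}.
\end{equation}
Indeed, if $d\ge t$, then $\phi(d+g)-\phi(d)\le g\phi(d)/d\le g\phi(t)/t$. If $d<t$, then $\phi(d)\ge d\phi(t)/t$ and $\phi(d+g)\le\max\{t,d+g\}\,\phi(t)/t$.

Apply~\eqref{eq:concave} to each column, with $\phi(t_i)/t_i=w_i+\delta_i/t_i$. By~\eqref{eq:g} the maximum on the right is at most $2t_i$. Using Lemma~\ref{lem:project}, and then~\eqref{eq:g} and~\eqref{eq:undershoot}, we obtain
\begin{align*}
\cost_\phi(F')-\opt_\phi
&\le\sum_iw_ig_i+\sum_iw_i(t_i-d_i)_++2\sum_i\delta_i\\
&\le k\lambda+k\lambda+\lambda\;\le\;3k\lambda\;\le\;\eps\opt_\phi .
\end{align*}
For $1\le p\le2$, take $\phi(t)=t^{p/2}$ and use $(1+\eps)^{1/p}\le1+\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:largep}}

We may assume $n\ge4k$. We first find a crude subspace, using the convex relaxation of~\cite{LMTZ15}. Let $f(X)$ be the $\ell_p$ norm of $(\norm{(I-X)a_i})_i$, for symmetric $X$ with $0\preceq X\preceq I$ and $\Tr X\le k$. This function is convex, and its minimum is at most $\opt_p$. Since $\opt_p\ge\opt_\infty\ge\sigma_{k+1}/\sqrt n$, the ellipsoid method finds a feasible $X$ with $f(X)\le\frac32\opt_p$ in polynomial time.

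Let $F_0$ be spanned by the eigenvectors of $X$ with eigenvalue above $1/2$. Then $\dim F_0\le2k$ and $\dist(a,F_0)\le2\norm{(I-X)a}$ for all $a$, so $\cost_p(F_0)\le3\opt_p$. Apply Theorem~\ref{thm:alg} to $WH=P_{F_0}A$, with inner dimension $2k$, $r=4k-1$, and $\eta=1/3$. This gives a matrix $C_0$ of fewer than $4k$ columns. The residuals $b_i=(I-C_0C_0^+)a_i$ satisfy
\[
\Psi:=\sum_i\norm{b_i}^p\le(8\opt_p)^p .
\]
If $\Psi=0$, then $C_0$ spans $\col(A)$ and we are done. Otherwise apply Lemma~\ref{lem:spectral} to $x_i=\norm{b_i}^{p/2-1}b_i$ with $\mu=(\eps/32)^{p/2}\Psi/k$. It selects at most $k(32/\eps)^{p/2}$ indices. Add these columns of $A$ to $C_0$ to form $C$.

Let $F$ be optimal, and take $F'$ and $G$ from Lemma~\ref{lem:project}. Then $P_Ga_i=P_Gb_i$ for all $i$, and $G$ is orthogonal to the selected $x_i$. Hence
\[
\sum_i\norm{P_Ga_i}^p\le\sum_i\norm{b_i}^{p-2}\norm{P_Gb_i}^2\le k\mu\le(2\eps)^{p/2}\opt_p^p .
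\]
Lemma~\ref{lem:project} and the triangle inequality in $\ell_{p/2}$ give $\cost_p(F')^2\le(1+2\eps)\opt_p^2$. \qed

\section{The exchange step: proof of Lemma~\ref{lem:exchange}}\label{sec:exchange}

We assume that $\Phi(T-j)\le(1+\eta)\Phi(S)$ for all $j\in T$, and we bound the error at $i$. Here $i$ denotes the appended entry, so $S=T-i$. The index $i$ may also occur in $S$, which is why we allow repetitions.

Let $s=r+1-k\ge1$ and $R=R_T+\eta(r+1)$. Comparing $W_T$ with $W$ gives $R_T\le r+1$, so
\begin{equation}\label{eq:R}
R\le(1+\eta)(r+1).
\end{equation}
Take $q_j$ and $z_j$ from Lemma~\ref{lem:loo}. Let $x_j=\norm{z_j}^2/(q_jR)$ if $q_j>0$, and $x_j=0$ otherwise. Since $R_{T-j}\ge0$, we have $0\le x_j<1$. Moreover,
\begin{equation}\label{eq:sums}
\sum_{j\in T}q_j=s\qquad\text{and}\qquad\sum_{j\in T}q_jx_j=\frac{R_T}{R}\le1 .
\end{equation}
Let $f(x)=(1-x)^{s-1}$ on $[0,1]$, with $f\equiv1$ if $s=1$. By Lemma~\ref{lem:loo},
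\[
\Phi(T-j)=\det(M_T)\,R^{s-1}\cdot q_jf(x_j)\qquad\text{for all }j\in T.
\]
Our assumption therefore says that $q_jf(x_j)\le(1+\eta)q_if(x_i)$ for all $j\in T$.

The function $f$ is convex and nonincreasing. Apply Jensen's inequality with the weights $q_j/s$, and use~\eqref{eq:sums}:
\[
s\,f(1/s)\le\sum_{j\in T}q_jf(x_j)\le(r+1)(1+\eta)\,q_if(x_i).
\]
Now multiply by $x_i$. The function $xf(x)$ attains its maximum on $[0,1]$ at $x=1/s$, which is the reason for the exponent in~\eqref{eq:potential}. Thus
\[
s\,f(1/s)\,x_i\le(r+1)(1+\eta)\,q_i\,\frac{f(1/s)}s .
\]
We have $f(1/s)>0$, and $q_i>0$ because $S$ is regular. So $x_i/q_i\le(1+\eta)(r+1)/s^2$. By Lemma~\ref{lem:loo} and~\eqref{eq:R},
\[
\norm{a_i-W_Sh_i}^2=\frac{\norm{z_i}^2}{q_i^2}=R\,\frac{x_i}{q_i}\le(1+\eta)^2\,\frac{(r+1)^2}{s^2}.
\]
This contradicts the choice of $i$. \qed

\section{The weights: proofs of Lemmas~\ref{lem:weights} and~\ref{lem:compute}}\label{sec:weights}

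\subsection{Proof of Lemma~\ref{lem:weights}}

Let $J=(N+\lambda I)^{-1/2}$, $x_i=\sqrt{w_i}\,Ja_i$, and $d_i=\dist(a_i,F)^2$. Then $\sum_ix_ix_i\T\preceq I$ and $\norm{x_i}^2=w_it_i/\lambda$. Since $J$ has spectral norm at most $\lambda^{-1/2}$, we have $\dist(x_i,JF)^2\le w_id_i/\lambda$. Therefore
\[
\frac1\lambda\sum_iw_i(t_i-d_i)_+\le\sum_i\norm{P_{JF}\,x_i}^2\le\dim JF\le k,
\]
which is~\eqref{eq:undershoot}. If $(w,\lambda)$ is feasible, concavity gives
\[
w_i\min\{t_i,d_i\}\le\frac{\phi(t_i)}{t_i}\min\{t_i,d_i\}\le\phi(d_i).
\]
Write $t_i=(t_i-d_i)_++\min\{t_i,d_i\}$ and sum with the weights $w_i$. This yields $\lambda D\le k\lambda+\cost_\phi(F)$. \qed

\subsection{The algorithm of Lemma~\ref{lem:compute}}

A \emph{trial} at level $\lambda$ starts from $w=0$ and repeats the following steps, recomputing~\eqref{eq:weights} each time.
\begin{enumerate}
\item If $D>k+6k/\eps$, stop and report failure.
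\item If $\delta_i\le\lambda/(2n)$ for all $i$, stop and report success.
\item Otherwise choose $i$ with $\delta_i>\lambda/(2n)$ and raise $w_i$ to $\phi(t_i)/t_i$.
\end{enumerate}
Let $\lambda_0=2n\,\phi(\sigma_1^2)$ and $\lambda_*=\eps\,\phi(\sigma_{k+1}^2)/(3k)$. The trial at $\lambda_0$ succeeds at once, because $t_i=\norm{a_i}^2\le\sigma_1^2$ when $w=0$. Run trials at $\lambda_0,\lambda_0/2,\lambda_0/4,\dots$ until one fails or one succeeds at a level at most $\lambda_*$. Return the pair $(w,\lambda)$ of the last successful trial.

\subsection{Proof of correctness}

Raising a weight increases $N$. It therefore does not increase any $t_j$, and it does not decrease any $\phi(t_j)/t_j$. So $(w,\lambda)$ is feasible throughout a trial. The returned pair satisfies the first two bounds of the lemma by Steps~1 and~2.

For the third bound, suppose that the trial at $\lambda/2$ failed. It ended with a feasible pair having $D-k>6k/\eps$, so Lemma~\ref{lem:weights} gives $(\lambda/2)(6k/\eps)\le\opt_\phi$. Otherwise $\lambda\le\lambda_*$. For an optimal $F$, subadditivity gives
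\[
\opt_\phi\ge\phi\Bigl(\sum_i\dist(a_i,F)^2\Bigr)\ge\phi(\sigma_{k+1}^2).
\]
In both cases $3k\lambda\le\eps\opt_\phi$.

\subsection{Running time}

Every level tried exceeds $\lambda_*/2$, so $\phi(t_0)\le\lambda/(2n)$ by~\eqref{eq:t0}. In Step~3 we have $\phi(t_i)\ge\delta_i>\phi(t_0)$, and hence $t_i>t_0$. All weights therefore stay below $\phi(t_0)/t_0\le\lambda/t_0$, and
\[
\det(I+N/\lambda)\le(1+\sigma_1^2/t_0)^m .
\]
Step~3 adds $(\delta_i/t_i)a_ia_i\T$ to $N$. This multiplies the determinant by $1+\delta_i/\lambda>1+1/(2n)$. So a trial has $O(mn\log(1+\sigma_1^2/t_0))$ updates, each taking polynomial time. Finally, $t_0<\sigma_{k+1}^2$, and concavity gives $\lambda_0/\lambda_*\le6kn\sigma_1^2/(\eps t_0)$. The number of trials is logarithmic in this quantity. \qed

\section{Spectral selection: proof of Lemma~\ref{lem:spectral}}\label{sec:spectral}

Rescale so that $\mu=1$, and use induction on $n$. The case $n=0$ is trivial, and a zero vector can be skipped. Let $x=x_1\ne0$, and put
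\[
\alpha=\norm x^2,\qquad\beta=\sum_{i>1}\norm{x_i}^2,\qquad\gamma=\sum_{i>1}\ip{x_i}{x}^2 .
\]
We must select at most $\alpha+\beta$ vectors.

If $\gamma\ge\alpha(1-\alpha)$, select $x$ and continue with the projections $x_i'$ of the other vectors onto $x^\perp$. Their squared norms sum to $\beta-\gamma/\alpha\le\alpha+\beta-1$, so the count is as required. If $y$ is orthogonal to all selected vectors, then $y\perp x$ and $\ip{x_i}y=\ip{x_i'}y$. The inequality follows by induction.

If $\gamma<\alpha(1-\alpha)$, then $\alpha<1$. Discard $x$ and continue with $x_i'=(I-xx\T)^{-1/2}x_i$. Their squared norms sum to $\beta+\gamma/(1-\alpha)\le\alpha+\beta$. Given $y$ orthogonal to the selected vectors, let $y'=(I-xx\T)^{1/2}y$. Then $\ip{x_i'}{y'}=\ip{x_i}y$ for $i>1$, and by induction
\[
\sum_{i>1}\ip{x_i}y^2\le\norm{y'}^2=\norm y^2-\ip xy^2 .
\]
Each step applies a rank-one modification of the identity to the remaining vectors, in $O(mn)$ time. \qed

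\section{Lower bounds}\label{sec:lower}

\subsection{The largest error}

\begin{theorem}\label{thm:sharp}
For all $r\ge k\ge1$ and $c<\rho(k,r)$ there is a matrix $A$ such that every matrix $C$ of at most $r$ of its columns satisfies $\cost_\infty(\col(C))>c\cdot\opt_\infty$.
\end{theorem}

\begin{proof}
Let $n=r+1$ and $s=n-k$. By the Schur--Horn theorem there is an $n\times n$ orthogonal projector $Q$ of rank $s$ with all diagonal entries equal to $s/n$. For $\tau>1$ let $A=\tau(I-Q)+Q$. Every column of $A$ is at distance $\sqrt{s/n}$ from the $k$-dimensional subspace $\ker Q$, so $\opt_\infty\le\sqrt{s/n}$.

The matrix $C$ omits some column $a_i$. The squared distance from $a_i$ to the span of all other columns is
\[
\frac1{\bigl((A\T A)^{-1}\bigr)_{ii}}=\frac1{s/n+\tau^{-2}k/n}.
\]
As $\tau\to\infty$, this distance divided by $\sqrt{s/n}$ tends to $n/s=\rho(k,r)$.
\end{proof}

If $r<k-1+\lceil k/\eps\rceil$ and $r\ge k$, then $\rho(k,r)>1+\eps$. So the count in Corollary~\ref{cor}(a) is exact, even if $F'$ is allowed to be all of $\col(C)$.

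\subsection{Finite $p$}

\begin{theorem}\label{thm:lowerp}
For all $0<p<\infty$, $r\ge k\ge1$, and $c<\sqrt{1+k/r}$ there is a matrix $A$ such that every matrix $C$ of at most $r$ of its columns satisfies $\cost_p(\col(C))>c\cdot\opt_p$.
\end{theorem}

\begin{proof}
We use the block diagonal matrix of~\cite{DV06,BDM}. It has $k$ blocks, each consisting of a row of $\nu$ ones placed above $\alpha I_\nu$. The coordinate subspace of the $k$ rows of ones shows that $\opt_p^p\le k\nu\alpha^p$.

Each block has Gram matrix $\mathbf 1\mathbf 1\T+\alpha^2I$. If $C$ contains $r_j$ columns of block $j$, every other column of that block is at squared distance $\alpha^2(1+1/(r_j+\alpha^2))$ from $\col(C)$. The function $x\mapsto(1+1/x)^{p/2}$ is decreasing and log-convex, hence convex. By Jensen's inequality,
\[
\cost_p(\col(C))^p\ge k(\nu-r)\,\alpha^p\Bigl(1+\frac k{r+k\alpha^2}\Bigr)^{p/2}.
\]
Let $\nu\to\infty$ and $\alpha\to0$.
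\end{proof}

\subsection{Hardness of selection for $p=\infty$}

For $k=1$, Theorem~\ref{thm:main} says that $\lceil1/\eps\rceil$ columns suffice. Unless a good line is supplied, even a much longer list is hard to find.

\begin{theorem}\label{thm:hard}
Fix $c>0$ and let $k=1$. Suppose that an algorithm, given a rational matrix $A$ and $\eps>0$, selects at most $\eps^{-c}$ columns whose span contains a subspace $F'$ of dimension at most one with $\cost_\infty(F')\le(1+\eps)\opt_\infty$. If it runs in time polynomial in the input length and $1/\eps$, then $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
We solve 3-SAT by a standard pruning self-reduction, in which the algorithm shortens a list of candidate prefixes. Let the variables be $y_1,\dots,y_v\in\{\pm1\}$. A \emph{pattern} $\pi$ assigns signs $\pi_j$ to a nonempty set $I$ of variables. Each clause forbids one pattern. We maintain a set of forbidden patterns, and a list of distinct prefixes of a common length. Call an assignment \emph{allowed} if it matches no forbidden pattern. The invariant is that every allowed assignment matches a listed prefix, and that an allowed assignment exists if the formula is satisfiable.

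Start with the clauses and the empty prefix. In each of $v$ rounds, extend every listed prefix by both signs. Then run the algorithm on the matrix described below, which has one column for each listed prefix. Keep the prefixes whose columns are selected, and forbid the others. We will have $\eps=1/(400v^5)$, so all lists have polynomial size. After the last round, test the listed assignments directly.

\emph{The matrix.} There are coordinates $0,1,\dots,v$ with unit vectors $\xi_0,\dots,\xi_v$, and a private coordinate with unit vector $\zeta_\pi$ for each listed prefix $\pi$. For a pattern $\pi$ on $I$, let $x_\pi=|I|\,\xi_0-\sum_{j\in I}\pi_j\xi_j$. Identify an assignment with $y=\xi_0+\sum_jy_j\xi_j$. Then $\ip{x_\pi}y=0$ if $y$ matches $\pi$, and $\ip{x_\pi}y\ge2$ otherwise. Let $\mathcal X$ consist of
\[
\xi_0,\dots,\xi_v;\qquad x_\pi\ \text{ for forbidden }\pi;\qquad x_\pi+2v\,\zeta_\pi\ \text{ for listed }\pi .
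\]
Put $T_1=v+1+1/(4v^2)$ and $T_2=v+1+1/v$. Every $x\in\mathcal X$ has $1\le\norm x^2\le6v^2$, so
\[
\frac{\norm x^2-1/T_2}{\norm x^2-1/T_1}\ge1+\frac1{72v^5}\ge(1+\eps)^4 .
\]
We can therefore compute rational numbers $c_x>0$ of polynomial length with
\[
c_x^2\bigl(\norm x^2-1/T_1\bigr)\le1\qquad\text{and}\qquad c_x^2\bigl(\norm x^2-1/T_2\bigr)\ge(1+\eps)^2 .
\]
The columns of $A$ are the vectors $c_xx$ for $x\in\mathcal X$.

\emph{The invariant is preserved.} Its first half is clear. For the second, suppose that an allowed assignment $y$ exists. It matches exactly one listed prefix $\pi$. The vector $u=y+\zeta_\pi/(2v)$ has $\norm u^2=T_1$, and $|\ip xu|\ge1$ for all $x\in\mathcal X$. The line through $u$ shows that $\opt_\infty\le1$.

Hence the span of the selected columns contains an $F'$ of cost at most $1+\eps$. By the choice of $c_x$, $F'$ is a line, spanned by some $u$ with $\norm u^2=T_2$ and $|\ip xu|\ge1$ for all $x\in\mathcal X$. In particular $|u_j|\ge1$ for $0\le j\le v$, and
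\[
\sum_{j=0}^v(|u_j|-1)\le\frac12\sum_{j=0}^v(u_j^2-1)\le\frac1{2v}.
\]
We may assume $u_0>0$. Let $y'$ be the assignment given by the signs of $u_1,\dots,u_v$. If $y'$ matches a pattern $\pi$, then $|\ip{x_\pi}u|=|\ip{x_\pi}{u-y'}|\le1/2$. So $y'$ matches no forbidden pattern, and therefore it matches a listed prefix $\pi$. For this prefix, $|\ip{x_\pi+2v\zeta_\pi}u|\ge1$ forces $\ip{\zeta_\pi}u\ne0$. Only the column of $\pi$ has a nonzero entry in that coordinate, so it was selected. Thus $\pi$ is kept, and $y'$ is still allowed.
\end{proof}

\section{Conclusions and open problems}

The trade-off between the number of columns and the error of each column is now known exactly. Its order, $k/\eps$, is the same as for the Frobenius norm. Three questions remain.

First, for $2<p<\infty$, can $O(k/\eps)$ columns be found in polynomial time from $A$ alone? They exist by Theorem~\ref{thm:main}, but Theorem~\ref{thm:largep} uses $O(k/\eps^{p/2})$. Theorem~\ref{thm:hard} applies only to $p=\infty$.

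Second, what is the leading constant for finite $p$? By Corollary~\ref{cor} and Theorem~\ref{thm:lowerp}, the number of columns lies between $(\frac12-o(1))k/\eps$ and $(1+o(1))k/\eps$.

Third, the spectral norm is not a function of the column errors, and our results do not improve the bounds for it. With exactly $k$ columns it is governed by the conjecture of Goreinov, Tyrtyshnikov, and Zamarashkin~\cite{GTZ97}. That conjecture was recently proved for $k=2$~\cite{SP26} and is open in general.

\begin{thebibliography}{99}\small

\bibitem{BC08} M.~B\u{a}doiu and K.~L. Clarkson, Optimal core-sets for balls, \emph{Comput. Geom.}, 40 (2008).

\bibitem{BSS12} J.~Batson, D.~A. Spielman, and N.~Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.}, 41 (2012).

\bibitem{BCD11} P.~Binev, A.~Cohen, W.~Dahmen, R.~DeVore, G.~Petrova, and P.~Wojtaszczyk, Convergence rates for greedy algorithms in reduced basis methods, \emph{SIAM J. Math. Anal.}, 43 (2011).

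\bibitem{BDM} C.~Boutsidis, P.~Drineas, and M.~Magdon-Ismail, Near-optimal column-based matrix reconstruction, \emph{SIAM J. Comput.}, 43 (2014).

\bibitem{BW14} C.~Boutsidis and D.~P. Woodruff, Optimal CUR matrix decompositions, STOC 2014; arXiv:1405.7910.

\bibitem{CW15} K.~L. Clarkson and D.~P. Woodruff, Input sparsity and hardness for robust subspace approximation, FOCS 2015.

\bibitem{CMM17} M.~B. Cohen, C.~Musco, and C.~Musco, Input sparsity time low-rank approximation via ridge leverage score sampling, SODA 2017.

\bibitem{CMP16} M.~B. Cohen, C.~Musco, and J.~Pachocki, Online row sampling, APPROX/RANDOM 2016; arXiv:1604.05448.

\bibitem{CNW16} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff, Optimal approximate matrix product in terms of stable rank, ICALP 2016.

\bibitem{CP15} M.~B. Cohen and R.~Peng, $\ell_p$ row sampling by Lewis weights, STOC 2015.

\bibitem{DW18} M.~Derezi\'nski and M.~K. Warmuth, Reverse iterative volume sampling for linear regression, \emph{J. Mach. Learn. Res.}, 19 (2018).

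\bibitem{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang, Matrix approximation and projective clustering via volume sampling, \emph{Theory Comput.}, 2 (2006).

\bibitem{DV07} A.~Deshpande and K.~Varadarajan, Sampling-based dimension reduction for subspace approximation, STOC 2007.

\bibitem{DV06} A.~Deshpande and S.~Vempala, Adaptive sampling and fast low-rank matrix approximation, APPROX/RANDOM 2006.

\bibitem{Fed72} V.~V. Fedorov, \emph{Theory of Optimal Experiments}, Academic Press, 1972.

\bibitem{GT01} S.~A. Goreinov and E.~E. Tyrtyshnikov, The maximal-volume concept in approximation by low-rank matrices, \emph{Contemp. Math.}, 280 (2001).

\bibitem{GTZ97} S.~A. Goreinov, E.~E. Tyrtyshnikov, and N.~L. Zamarashkin, A theory of pseudoskeleton approximations, \emph{Linear Algebra Appl.}, 261 (1997).

\bibitem{GS12} V.~Guruswami and A.~K. Sinop, Optimal column-based low-rank matrix reconstruction, SODA 2012.

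\bibitem{JLLS24} A.~Jambulapati, J.~R. Lee, Y.~P. Liu, and A.~Sidford, Sparsifying generalized linear models, STOC 2024.

\bibitem{LMTZ15} G.~Lerman, M.~B. McCoy, J.~A. Tropp, and T.~Zhang, Robust computation of linear models by convex relaxation, \emph{Found. Comput. Math.}, 15 (2015).

\bibitem{LWW20} Y.~Li, R.~Wang, and D.~P. Woodruff, Tight bounds for the subspace sketch problem with applications, SODA 2020.

\bibitem{MSTX19} V.~Madan, M.~Singh, U.~Tantipongpipat, and W.~Xie, Combinatorial algorithms for optimal design, COLT 2019.

\bibitem{SP26} R.~Sengupta and M.~Pautov, On the submatrices with the best-bounded inverses, arXiv:2604.05944, 2026.

\bibitem{SV07} N.~D. Shyamalkumar and K.~Varadarajan, Efficient subspace approximation algorithms, SODA 2007.

\bibitem{SW18} C.~Sohler and D.~P. Woodruff, Strong coresets for $k$-median and subspace approximation: goodbye dimension, FOCS 2018.

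\bibitem{WY24} D.~P. Woodruff and T.~Yasuda, Coresets for multiple $\ell_p$ regression, ICML 2024.

\bibitem{WY25} D.~P. Woodruff and T.~Yasuda, Root ridge leverage score sampling for $\ell_p$ subspace approximation, FOCS 2025.

\end{thebibliography}

\end{document}
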